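\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\bt}{{\bf t}}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\sT}{{\sf T}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sS}{{\sf S}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{B\"acklund-Darboux transformations for the BKP hierarchy
as the nested Bethe ansatz of a quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a quantum integrable model governed by the BKP hierarchy and its B\"acklund-Darboux transformations, which answers a question of Zabrodin. The model is the spin chain with Nazarov's $R$-matrix for the queer superalgebra $q(N)$ and a twist that anticommutes with the odd structure operator. We prove that the generating function of its transfer matrices is an operator-valued BKP tau-function. This tau-function is obtained from the trivial one by $N$ B\"acklund-Darboux transformations whose densities are given by Baxter $Q$-operators. For arbitrary inhomogeneities, the spectrum coincides, with multiplicities, with the set of solutions of one determinant equation. Conversely, every chain of transformations of the trivial solution with densities concentrated at non-zero points with distinct squares gives an eigenvalue of such a model. The steps of the chain are the levels of the nested Bethe ansatz.
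\end{abstract}

\tableofcontents

\section{Introduction}

A B\"acklund-Darboux (BD) transformation produces a new solution of an integrable hierarchy from a given one. In \cite{Z} Zabrodin treated these transformations for the KP and BKP hierarchies in a uniform way, as linear integral operators acting on tau-functions. For BKP the transformation is
\begin{equation}\label{BD}
\tau(\bt)\ \longrightarrow\ \int_{\CC} e^{\xi(\bt,z)}\,\tau(\bt-2[z^{-1}])\,\rho(z)\,d^2z ,
\end{equation}
where $\bt=\{t_1,t_3,\ldots\}$, $\xi(\bt,z)=\sum_{k\ {\rm odd}}t_kz^k$, $[z^{-1}]=\{z^{-1},\frac13z^{-3},\ldots\}$, and the density $\rho$ may be a distribution.

In the KP case, chains of BD transformations have a quantum meaning. The generating function of the transfer matrices of a $gl(N)$ spin chain, called the master $T$-operator, is a tau-function of the modified KP hierarchy, and the nested Bethe ansatz is a chain of BD transformations \cite{KLWZ,KLT,AKLTZ}. The same is true for $gl(N|M)$ \cite{KSZ,TZZ}; for recent accounts see \cite{Z25,Tsuboi}. The paper \cite{Z} ends with the problem of whether the BD chains of the BKP hierarchy play such a role for any quantum model, and suggests algebras of type B as candidates.

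In this paper we solve this problem. The relevant algebra turns out to be the queer Lie superalgebra $q(N)$. Its $R$-matrix and Yangian are due to Nazarov \cite{N99}. Central elements of the Yangian and quantum immanants are studied in \cite{N99,N22,KM}. We are not aware of earlier work on the twisted spin chain considered below, or on a BKP master $T$-operator.

The chain has $n$ sites with inhomogeneities $u_1,\ldots,u_n$. Each site carries the space $\CC^{N|N}$, which contains one even and one odd state of each of $N$ ``colours''. The twist is
\begin{equation}\label{twist}
g={\rm diag}(p_1,\ldots,p_N\,|-p_1,\ldots,-p_N),\qquad
p_a\neq0,\quad p_a\neq\pm p_b\ \ (a\ne b).
\end{equation}
Besides the usual transfer matrix $\Lambda(u)$, there are transfer matrices $\sT_\lambda$ labelled by strict partitions. Their generating series in Schur $Q$-functions is the master $T$-operator $\sT(\bt)$. Our results are as follows.

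\begin{itemize}
\item[(I)] {\it The operators $\sT_\lambda$ and $\Lambda(u)$ commute, and $\sT(\bt)$ satisfies the bilinear equation of the BKP hierarchy.}

\item[(II)] {\it On the subspace where the colour $a$ occurs $n_a$ times, there are commuting operator-valued monic polynomials $\sQ_a(x)$ of degrees $n_a$ such that
\begin{equation}\label{main}
\sT(\bt)=\Gamma\,\prod_{a>b}\frac{p_a+p_b}{p_a-p_b}\;
{\bf B}[\sQ_N,p_N]\cdots{\bf B}[\sQ_1,p_1]\cdot1 .
\end{equation}
Here $\Gamma=\pm1$ is the parity operator, and ${\bf B}[Q,p]$ is the transformation (\ref{BD}) with a density concentrated at $p$, defined in (\ref{BQ}).}

\item[(III)] {\it For all complex $u_1,\ldots,u_n$, the joint eigenvalues of the $\sQ_a(x)$ are exactly the solutions of the determinant equation (\ref{quant}). The dimension of each generalized eigenspace is the multiplicity of the solution. For generic $u_i$ the spectrum is simple.}

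\item[(IV)] {\it Conversely, let $Q_1,\ldots,Q_N$ be any monic polynomials. For each $k\le N$, the tau-function ${\bf B}[Q_k,p_k]\cdots{\bf B}[Q_1,p_1]\cdot1$ is, up to a constant factor, an eigenvalue of the master $T$-operator of a $q(k)$ chain. The inhomogeneities of this chain are given by Bethe roots of level $k$.}
\end{itemize}

Section 2 is purely classical. It deals with BD chains whose densities are concentrated at points, and shows that the bilinear equation forces a certain class of functions to be such chains. Section 3 introduces the model. In section 4 we prove (I) by means of operators of the Dunkl type. Statements (II)--(IV) and the Bethe equations are derived in section 5. Two calculations are placed in the appendices.

Several tools are adapted from the $gl(N)$ theory. The co-derivative of section 3 comes from \cite{KV,KLT}. The idea of obtaining commuting transfer matrices from the center of a Cherednik algebra appears, for the Gaudin model, in \cite{MTV}. The counting argument of section 5.2 is of the kind used for Wronskian Bethe equations in \cite{MTV2,CLV}.

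\section{BD chains with densities concentrated at points}

\subsection{The BKP hierarchy and the dressing chain}

The BKP hierarchy \cite{DJKM} is the equation
\begin{equation}\label{BKP}
\oint_{C_\infty}\frac{d\zeta}{2\pi i\zeta}\,e^{\xi(\bt-\bt',\zeta)}\,
\tau(\bt-2[\zeta^{-1}])\,\tau(\bt'+2[\zeta^{-1}])=\tau(\bt)\tau(\bt'),
\end{equation}
where $C_\infty$ is a large circle. This is a system of quadratic relations for the Taylor coefficients of $\tau$, so it makes sense for $\tau$ with values in any commutative algebra. It is preserved when $\tau$ is multiplied by a constant or by the exponential of a linear form in $\bt$. When the times take numerical values, only finitely many of them are non-zero.

Put $\vt_z=z\p_z$. For a polynomial $Q$ we define
\begin{equation}\label{BQ}
{\bf B}[Q,p]\,\tau(\bt)=Q(\vt_z)\Bigl(e^{\xi(\bt,z)}\tau(\bt-2[z^{-1}])\Bigr)\Big|_{z=p}.
\end{equation}
This is (\ref{BD}) with $\rho$ a linear combination of $z$-derivatives of $\delta^{(2)}(z-p)$. Introduce the antisymmetric function
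$$
Z(z_1,\ldots,z_k;\bt)=\Delta^*(z)\prod_{a=1}^k e^{\xi(\bt,z_a)},\qquad
\Delta^*(z)=\prod_{a>b}\frac{z_a-z_b}{z_a+z_b}.
$$
It satisfies $e^{\xi(\bt,\zeta)}Z(z;\bt-2[\zeta^{-1}])=Z(z,\zeta;\bt)$. Let $Q_a$ be monic polynomials of degrees $n_a$, and let the $p_a$ be as in (\ref{twist}). Then the chain that starts from $\tau_0=1$ is
\begin{equation}\label{chain}
\tau_k(\bt)={\bf B}[Q_k,p_k]\,\tau_{k-1}(\bt)
=\prod_{a=1}^kQ_a(\vt_{z_a})\,Z(z_1,\ldots,z_k;\bt)\Big|_{z=p}.
\end{equation}

From the definition of $Z$ we find
\begin{equation}\label{res}
\res_{\zeta=w_a}\ Z(w_1,\ldots,w_k,-\zeta;\bt)\,\frac{d\zeta}{\zeta}
=2(-1)^{k-a}Z(w\setminus w_a;\bt),
\end{equation}
where $w\setminus w_a$ is the list with $w_a$ omitted. Since $Q_k(\vt_w)\log^{n_k}(w/p_k)$ equals $n_k!$ at $w=p_k$, this gives the inverse of each step:
\begin{equation}\label{undress}
\tau_{k-1}(\bt)=\frac{1}{2\,n_k!}\res_{\zeta=p_k}\
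\log^{n_k}(\zeta/p_k)\,e^{-\xi(\bt,\zeta)}\,\tau_k(\bt+2[\zeta^{-1}])\,\frac{d\zeta}{\zeta}.
\end{equation}
The ``undressing'' (\ref{undress}) is again a transformation of the form (\ref{BD}). Its density is supported on a small circle around $-p_k$ and depends on $Q_k$ only through its degree.

\subsection{The bilinear equation as a factorization condition}\label{sec:fact}

For a polynomial $\Phi(x_1,\ldots,x_N)$ with coefficients in a commutative algebra, set
$$
\tau_\Phi(\bt)=\Phi(\vt_{z_1},\ldots,\vt_{z_N})\,Z(z;\bt)\big|_{z=p}.
$$
We will prove the following. {\it If $\Phi=\prod_aQ_a(x_a)$, then $\tau_\Phi$ solves (\ref{BKP}). Conversely, if $\tau_\Phi$ solves (\ref{BKP}) and $\Phi$ equals $\prod_ax_a^{n_a}$ plus terms of lower total degree, then $\Phi=\prod_aQ_a(x_a)$ with $Q_a$ monic of degree $n_a$.} The first statement is a special case of the results of \cite{Z}. The second will produce the $Q$-operators.

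We start with a remark on interpolation. The $2N$ points $\pm p_a$ are distinct, so an odd polynomial can be given arbitrary finite jets at $p_1,\ldots,p_N$. The Taylor coefficients in $\bt$ of $\prod_ae^{\xi(\bt,z_a)}$ span the algebra generated by the sums $\sum_ah(z_a)$, where $h$ is an odd polynomial. This has two consequences.
\begin{itemize}
\item[a)] The Taylor coefficients in $\bt$ of $Z(z;\bt)$ span all finite jets at $z=p$. Hence the coefficients of $\Phi$ are linear combinations of the Taylor coefficients of $\tau_\Phi$. This does not use commutativity of the coefficients.
\item[b)] The Taylor coefficients in $\bt$ of $Z(z,w;\bt)$ span all finite jets at $z=p$, $w=p_a$ that are antisymmetric in $z_a,w$. Indeed, the symmetric jets are generated by the $z_b-p_b$ with $b\ne a$ and the sums $(z_a-p_a)^j+(w-p_a)^j$. The factor $\Delta^*(z,w)$ is $w-z_a$ times an invertible symmetric jet.
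\end{itemize}

Taking residues at $\zeta=0$, $\zeta=w_a$ and $\zeta=-z_a$ with the help of (\ref{res}), we get
\begin{multline}\label{ZZ}
\oint_{C_\infty}\frac{d\zeta}{2\pi i\zeta}\,Z(z,\zeta;\bt)Z(w,-\zeta;\bt')-Z(z;\bt)Z(w;\bt')\\
=2\sum_{a=1}^N(-1)^{N-a}\Bigl(Z(z,w_a;\bt)Z(w\setminus w_a;\bt')
+Z(z\setminus z_a;\bt)Z(w,z_a;\bt')\Bigr).
\end{multline}
Apply $\Phi(\vt_z)\Phi(\vt_w)$ and put $z=w=p$. The left-hand side becomes the difference of the two sides of (\ref{BKP}) for $\tau_\Phi$. If $\Phi$ is a product, the operator is symmetric in $z_a,w_a$. Both terms with index $a$ are antisymmetric in these variables, so they are annihilated. This proves the first statement.

For the converse, note that each of the $2N$ terms is a polynomial in the times multiplied by an exponential. Up to a common factor these exponentials are $e^{\pm\xi(\bt-\bt',p_a)}$. They are all different, so each term vanishes separately. Let $Q_a(x_a)$ be the coefficient of $\prod_{b\neq a}x_b^{n_b}$ in $\Phi$; it is monic of degree $n_a$. Applying a) to the factor $Z(w\setminus w_a;\bt')$, we obtain
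$$
\Phi(\vt_z)\,Q_a(\vt_w)\,Z(z,w;\bt)\big|_{z=p,\ w=p_a}=0 .
$$
By b), the polynomial $\Phi(x)Q_a(x')$ is symmetric in $x_a,x'$. The coefficient of $(x')^{n_a}$ in this symmetry relation says that $\Phi$ is $Q_a(x_a)$ times the coefficient of $x_a^{n_a}$ in $\Phi$. Using this for $a=1,\ldots,N$ in turn gives $\Phi=\prod_aQ_a(x_a)$.

\subsection{The associated chain of binary transformations}

A BD transformation for BKP corresponds to a binary transformation for KP, and the KP tau-function is the square of the BKP one \cite{Z}. We need a version of this fact with an additional variable $x$. In this subsection $\xi$ may also contain negative odd powers of $z$, with times $t_{-1},t_{-3},\ldots$\,. We write $\p_\pm=\p/\p t_{\pm1}$. Fix the branches of $\log p_a$ and put
\begin{equation}\label{M}
\begin{aligned}
\varphi_a(x)&=Q_a(\vt_z)\,z^xe^{\xi(\bt,z)}\big|_{z=p_a},\\
M_{ab}(x)&=Q_a(\vt_z)Q_b(\vt_w)\,\frac{2z^{x+1}w^{-x}}{z+w}\,
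e^{\xi(\bt,z)+\xi(\bt,w)}\Big|_{z=p_a,\ w=p_b},\\
\sigma_k(x,\bt)&=\det_{1\le a,b\le k}M_{ab}(x),\qquad \sigma_0=1 .
\end{aligned}
\end{equation}
Regarding $\varphi$ as a column, we have $M(-x-1)=M(x)^{\rm t}$ and
\begin{equation}\label{rank1}
\begin{gathered}
M(x)+M(x-1)=2\varphi(x)\varphi(-x)^{\rm t},\\
\p_+M(x)=2\varphi(x+1)\varphi(-x)^{\rm t},\qquad
\p_-M(x)=2\varphi(x)\varphi(-x-1)^{\rm t}.
\end{gathered}
\end{equation}

The first property of $\sigma_k$ that we need is
\begin{equation}\label{square}
\sigma_k(0,\bt)=\sigma_k(-1,\bt)=\tau_k(\bt)^2 .
\end{equation}
Indeed, $\frac{2z}{z+w}=1+\frac{z-w}{z+w}$, so $M(0)=\varphi(0)\varphi(0)^{\rm t}+K$ with $K$ skew-symmetric. By Schur's Pfaffian formula for $\Delta^*$, the function $\pm\tau_k$ is the Pfaffian of $K$ for even $k$, and of $K$ bordered by $\varphi(0)$ for odd $k$. In both cases its square is $\det K+\varphi(0)^{\rm t}\,{\rm adj}(K)\,\varphi(0)=\det M(0)$.

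The second property is the 2D Toda equation for $\sigma=\sigma_k$:
\begin{equation}\label{Toda}
\sigma(x+1)\sigma(x-1)=\sigma(x)^2-\sigma(x)\,\p_+\p_-\sigma(x)+\p_+\sigma(x)\,\p_-\sigma(x).
\end{equation}
Its proof is the standard one for Gram determinants \cite{Hirota}. Put $m_{ij}=2\varphi(-x-i)^{\rm t}M(x)^{-1}\varphi(x+j)$. Then (\ref{rank1}) gives $\p_+\log\sigma=m_{01}$ and
$$
\p_-m_{01}=m_{00}+m_{11}-m_{00}m_{11},\quad
\frac{\sigma(x-1)}{\sigma(x)}=(-1)^k(1-m_{00}),\quad
\frac{\sigma(x+1)}{\sigma(x)}=(-1)^k(1-m_{11}),
$$
and (\ref{Toda}) follows. Like (\ref{BKP}), it is preserved under multiplication by the exponential of a linear form in the times.

Finally, multilinearity of the determinant and the Cauchy formula give
\begin{equation}\label{cauchy}
\sigma_k(x,\bt)=\prod_{a=1}^kQ_a(\vt_{z_a}+x)\,Q_a(\vt_{w_a}-x)\;
C(z,w)\prod_{a=1}^ke^{\xi(\bt,z_a)+\xi(\bt,w_a)}\Big|_{z=w=p},
\end{equation}
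$$
C(z,w)=\frac{\prod_a2z_a\,\prod_{a>b}(z_a-z_b)(w_a-w_b)}{\prod_{a,b}(z_a+w_b)},
\qquad C(p,p)=\Delta^*(p)^2 .
$$
So $\sigma_k$ is a polynomial in $x$. It is invariant under $x\to-x-1$, and hence is a polynomial in $x(x+1)$, of degree $n_1+\ldots+n_k$.

\section{The spin chain}

\subsection{The $R$-matrix and the transfer matrices}

Let $V=\CC^{N|N}$, with even basis vectors $e_a$ and odd basis vectors $e_{-a}$, $a=1,\ldots,N$. We say that $e_{\pm a}$ has colour $a$. The odd operator $J$ is defined by $Je_{-a}=e_a$, $Je_a=-e_{-a}$, and $q(N)$ is its supercommutant. All tensor products are graded. The graded permutations $P_{ij}$ and the operators $J_i$ obey the relations of the Sergeev algebra: the $P_{ij}$ permute the $J_i$, different $J_i$ anticommute, and $J_i^2=-1$. We put
$$
\bar P_{ij}=P_{ij}J_iJ_j=-\bar P_{ji},\qquad \Omega_{ij}=P_{ij}+\bar P_{ij}.
$$
Conjugation by $J_i$ interchanges $P_{ij}$ and $\bar P_{ij}$, and conjugation by $J_j$ interchanges $P_{ij}$ and $-\bar P_{ij}$. Nazarov's solution of the Yang-Baxter equation \cite{N99} is
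\begin{equation}\label{R}
R_{ij}(u,v)=1-\frac{P_{ij}}{u-v}+\frac{\bar P_{ij}}{u+v}.
\end{equation}
The twist (\ref{twist}) satisfies $gJ=-Jg$, so $g_ig_j$ commutes with $R_{ij}$. The transfer matrix is the operator on $V^{\otimes n}$ given by
$$
\Lambda(u)=\str_0\bigl(g_0R_{0n}(u,u_n)\cdots R_{01}(u,u_1)\bigr).
$$
We will use the rules $\str_0(Y_0P_{0i})=Y_i$ and $\str(JYJ^{-1})=-\str Y$. The second shows that $\Lambda(-u)=\Lambda(u)$, and the first gives the residues. For generic $u_i$ we obtain
\begin{equation}\label{H}
\Lambda(u)=\str g+\sum_{i=1}^n\frac{2u_iH_i}{u_i^2-u^2},\qquad
H_i=R_{i,i-1}\cdots R_{i1}\,g_i\,R_{in}\cdots R_{i,i+1},
\end{equation}
where $R_{ij}=R_{ij}(u_i,u_j)$.

\medskip\noindent
{\bf Remark 1.} We have $(v-u)R_{12}=P_{12}\bigl(1+(v-u)(P_{12}+J_1J_2/(u+v))\bigr)$. So the homogeneous chain, $u_i=u_0\neq0$, has a local Hamiltonian with bulk density $P_{i,i+1}+J_iJ_{i+1}/(2u_0)$. This is the $gl(N|N)$ magnet with an added Majorana hopping term. Our results include this case.
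\medskip

The operator $\Omega_{0i}$ commutes with $J_0$, so it lies in $q(N)\otimes{\rm End}\,V$. Therefore the auxiliary space in $u_iR_{0i}(0,u_i)=u_i+\Omega_{0i}$ can be replaced by any $q(N)$-module. We use the following form of Sergeev duality \cite{Sergeev}. The $q(N)$-module $V^{\otimes k}$ is a direct sum of irreducible modules $V_\lambda$, where $\lambda$ runs over the strict partitions of $k$ of length $\ell(\lambda)\le N$. Each $V_\lambda$ is the image of an even idempotent of the Sergeev algebra which does not depend on $N$ (the image is zero if $\ell(\lambda)>N$). Its character is $2^{-\lfloor\ell(\lambda)/2\rfloor}$ times the Schur $Q$-function. We define
\begin{equation}\label{Tl}
\sT_\lambda=\str_{V_\lambda}\bigl(g_\lambda\,(u_n+\Omega_{\lambda n})\cdots(u_1+\Omega_{\lambda1})\bigr),
\end{equation}
where $g_\lambda$ and $\Omega_{\lambda i}$ are the restrictions to $V_\lambda$ of $g^{\otimes k}$ and $\sum_{\alpha=1}^k\Omega_{\alpha i}$, and $\alpha$ labels the auxiliary factors. In particular, $\sT_\emptyset=\prod_iu_i$ and $\sT_{(1)}=\sT_\emptyset\Lambda(0)$.

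\subsection{The master $T$-operator}

Let ${\cal Q}_\lambda(\bt)$ be the Schur $Q$-functions, written in terms of the times so that $\sum_k{\cal Q}_{(k)}(\bt)z^k=e^{\xi(\bt,z)}$. The master $T$-operator is
\begin{equation}\label{master}
\sT(\bt)=\sum_\lambda2^{-\lceil\ell(\lambda)/2\rceil}\,{\cal Q}_\lambda(\bt)\,\sT_\lambda .
\end{equation}

This series can be summed. Let $G$ be an even supermatrix over a supercommutative algebra, with $GJ=-JG$. Then $\str JG^m=0$ for all $m$, and $\str G^m=0$ for even $m$. The supertrace of $G^{\otimes k}$ times a monomial of the Sergeev algebra is a product over the cycles of the permutation, with factors $\pm\str G^m$ or $\pm\str JG^m$. Hence $\str_{V_\lambda}G^{\otimes k}$ is a polynomial in the $\str G^m$ with odd $m$, and this polynomial does not depend on $N$. It is determined by diagonal $G$ of the form (\ref{twist}) with large $N$. For such $G$ the supertrace is the ordinary character of $V_\lambda$ at $p$, and $\frac12\str G^m=\sum_ap_a^m$. The Cauchy identity for $Q$-functions \cite[III.8]{Mac} now gives
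$$
\sum_\lambda2^{-\lceil\ell(\lambda)/2\rceil}{\cal Q}_\lambda(\bt)\,\str_{V_\lambda}G^{\otimes k}
=\exp\bigl(\tfrac12\str\xi(\bt,G)\bigr).
$$
We may take $G=g_0(1+\varepsilon_n\Omega_{0n})\cdots(1+\varepsilon_1\Omega_{01})$ with commuting parameters $\varepsilon_i$ such that $\varepsilon_i^2=0$, because its entries supercommute. This yields
\begin{equation}\label{closed}
\sT(\bt)=\prod_{i=1}^n\Bigl(u_i+\frac{\p}{\p\varepsilon_i}\Bigr)
\exp\bigl(\tfrac12\str_0\xi(\bt,G)\bigr)\Big|_{\varepsilon=0}.
\end{equation}

Adding the site $m$ to a chain of $m-1$ sites thus amounts to the substitution $g\to g(1+\varepsilon_m\Omega_{0m})$. For odd $k$, the first variation of $\str g^k$ is $k\,\str_0(g_0^k\Omega_{0m})=2kg_m^k$. Put
$$
f(z)=\vt_z\,\xi(\bt,z),\qquad E(\bt)=\prod_{a=1}^Ne^{\xi(\bt,p_a)} .
$$
Then $\sT(\bt)=E(\bt)\,\Theta_n$, where
\begin{equation}\label{rec}
\Theta_0=1,\qquad \Theta_m=\bigl(u_m+f(g_m)\bigr)\Theta_{m-1}+D_m\Theta_{m-1}.
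\end{equation}
The co-derivative $D_m$ acts on expressions that involve only the first $m-1$ sites. It obeys the Leibniz rule, annihilates the $P_{ij}$ and the $J_j$, and $D_mg_j=g_j\Omega_{jm}$. We also use (\ref{rec}) to define $\sT(\bt)$ when negative times are present.

\section{The approach based on Dunkl operators}

\subsection{The algebra}

In this section the $g_i$ are independent commuting symbols, and we add commuting symbols $b_1,\ldots,b_n$. By a {\it function} we mean an expression that is rational in $g$ and polynomial in $b$. Let $\mathfrak A$ be the crossed product of the algebra of functions with the abstract Sergeev algebra. Here $P_{ij}$ permutes the pairs $(g_i,b_i)$ and $(g_j,b_j)$, and $J_i$ changes the sign of the pair $(g_i,b_i)$. Different signed permutations act differently on $g$. Therefore {\it an element of $\mathfrak A$ that commutes with all the $g_i$ is a function}.

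Introduce the elements
\begin{equation}\label{X}
X_i=b_i+\sum_{j\ne i}r_{ji}+\sum_{j>i}\Omega_{ji},\qquad
r_{ji}=\frac{g_j}{g_i-g_j}\,P_{ji}-\frac{g_j}{g_i+g_j}\,\bar P_{ji}.
\end{equation}
In other words, each pair $i<j$ contributes $A_{ij}-B_{ij}$ to $X_i$ and $-A_{ij}-B_{ij}$ to $X_j$, where
\begin{equation}\label{AB}
A_{ij}=\frac{g_i}{g_i-g_j}\,P_{ij},\qquad B_{ij}=\frac{g_i}{g_i+g_j}\,\bar P_{ij}.
\end{equation}
These two elements commute, and
\begin{equation}\label{V}
B_{ij}^2-A_{ij}^2=\omega(g_i,g_j),\qquad
\omega(z,w)=\frac{zw}{(z-w)^2}+\frac{zw}{(z+w)^2}=\vt_z\vt_w\log\frac{z-w}{z+w}.
\end{equation}
The element $r_{ji}$ commutes with $J_j$ and with $g_ig_j$, anticommutes with $J_i$, and satisfies
\begin{equation}\label{rg}
[r_{ji},g_j]=g_j\Omega_{ji}.
\end{equation}

It follows from (\ref{X}) that $X_i$ anticommutes with $J_i$ and commutes with the other $J_j$. Put $s_k=P_{k,k+1}$. Then $s_k$ commutes with $X_i$ for $i\ne k,k+1$, and $s_kX_{k+1}s_k=X_k-\Omega_{k+1,k}$. Equivalently,
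\begin{equation}\label{hecke}
s_kX_k=X_{k+1}s_k+1-J_kJ_{k+1},\qquad s_kX_{k+1}=X_ks_k-1-J_kJ_{k+1}.
\end{equation}
By (\ref{rg}), the map $h\mapsto g_1^{-1}hg_1$ sends $r_{1j}$ to $r_{1j}+\Omega_{1j}$ and $r_{j1}+\Omega_{j1}$ to $r_{j1}$. So it turns (\ref{X}) into the same formula for the ordering $2<\ldots<n<1$ of the sites. This means that
\begin{equation}\label{pi}
\pi X_i=X_{i+1}\pi,\qquad \pi=g_1s_1\cdots s_{n-1},\qquad X_{n+1}\equiv X_1 .
\end{equation}

Let us prove that the $X_i$ commute. Relations (\ref{hecke}) give $s_kX_kX_{k+1}=X_{k+1}X_ks_k$, and show that conjugation by $s_k$ simply permutes the indices in every commutator $[X_i,X_j]$. Comparing with (\ref{pi}), we see that all these commutators commute with $g_1$, and hence with every $g_k$. So they are functions, and it is enough to find their coefficient of the unit of the Sergeev algebra. For $i\neq j$ this coefficient is $b_ib_j+\omega(g_i,g_j)$ in both $X_iX_j$ and $X_jX_i$. Thus $[X_i,X_j]=0$.

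Let $\mathfrak A_0\subset\mathfrak A$ consist of the elements independent of $b$. Since $X_i-b_i\in\mathfrak A_0$, the monomials $X^\alpha$ form a basis of $\mathfrak A$ as a left $\mathfrak A_0$-module. Let ${\cal A}\subset\mathfrak A_0$ be the subalgebra generated by the Sergeev algebra and the $g_i^{\pm1}$. It acts on $V^{\otimes n}$ for every $N$. It is also generated by the $s_k$, the $J_i$ and $\pi^{\pm1}$, so the relations above show that
$$
{\cal H}=\bigoplus_\alpha{\cal A}\,X^\alpha
$$
is a subalgebra of $\mathfrak A$. We need two properties of ${\cal H}$.
\begin{itemize}
\item[c)] If a function belongs to ${\cal H}$, then its coefficients of highest total degree in $b$ are Laurent polynomials in $g$. This holds because the highest part of $X^\alpha$ is $b^\alpha$.
\item[d)] Since $f$ is odd, $b_i\to b_i+f(g_i)$ is an automorphism of $\mathfrak A$. It sends $X_i$ to $X_i+f(g_i)$, so it preserves ${\cal H}$. We denote the image of $h$ by $h(\bt)$.
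\end{itemize}

\noindent
{\bf Remark 2.} Relations (\ref{hecke}) are those of Nazarov's degenerate affine Sergeev algebra \cite{N97}. The algebra ${\cal H}$ is close to Wang's trigonometric double affine Hecke-Clifford algebra \cite{Wang}. The difference is that our $g_i$ anticommutes with $J_i$, and this is why the flows in d) are the odd ones.

\subsection{Two symmetric functions of the Dunkl operators}

By (\ref{hecke}), $s_k$ commutes with $X_kX_{k+1}$ and with $X_k^2+X_{k+1}^2$. Hence the elements
$$
F_n=X_1\cdots X_n,\qquad \Psi(x)=\prod_{i=1}^n\bigl(X_i^2-x(x+1)\bigr)
$$
commute with all the $s_k$ and with $\pi$, and so they are symmetric functions. Under a change of sign of one pair $(g_i,b_i)$, $F_n$ is odd and $\Psi$ is even. Both are polynomials in $b$ over the ring ${\cal O}$ generated by the fractions $g_i/(g_i\pm g_j)$. An element of ${\cal O}$ without poles at $g_i=\pm g_j$ is a constant, since it is a polynomial homogeneous of degree zero.

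We claim that these two functions are tau-functions of section 2. Consider the chain (\ref{chain}) of $n$ steps with the points $g_1,\ldots,g_n$ and the linear polynomials
$$
Q_a(x)=x+b_a-\vt_{g_a}\log\Delta^*(g).
$$
For this chain,
\begin{equation}\label{key}
F_n(\bt)=\frac{\tau_n(\bt)}{Z(g;\bt)},\qquad
\Psi(x,\bt)=\frac{\sigma_n(x,\bt)}{Z(g;\bt)^2}.
\end{equation}
The right-hand sides depend on $b$ and $\bt$ only through the sums $b_a+f(g_a)$. So it suffices to prove (\ref{key}) at $\bt=0$, where we denote the right-hand sides by $\tilde F_n$ and $\tilde\Psi(x)$.

If $U$ is a sum of functions of one or two variables, the Leibniz rule gives
\begin{equation}\label{wick}
e^{-U}\prod_a(c_a+\vt_a)\,e^{U}=\sum_{\mu}\ \prod_{\{a,b\}\in\mu}\vt_a\vt_bU\ \prod_{a\notin\mu}(c_a+\vt_aU).
\end{equation}
Here $\mu$ runs over all collections of disjoint pairs of indices, and $a\notin\mu$ means that $a$ is not paired. For $U=\log\Delta^*$ we get
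\begin{equation}\label{match}
\tilde F_n=\sum_\mu\ \prod_{\{i,j\}\in\mu}\omega(g_i,g_j)\prod_{i\notin\mu}b_i ,
\end{equation}
an expression of the type known for the integrals of the Calogero system \cite{SK}. In Appendix A we show that
\begin{equation}\label{limits}
\lim_{b_n\to\infty}F_n/b_n=F_{n-1},\qquad
\lim_{g_{n-1}\to g_n}(g_{n-1}-g_n)^2F_n=g_n^2\,F_{n-2}.
\end{equation}
The sums (\ref{match}) obey the same relations, and $F_0=\tilde F_0=1$. We argue by induction on $n$. The symmetric function $F_n-\tilde F_n$ does not depend on $b_n$, so it does not depend on any $b_i$. Its pole at $g_{n-1}=g_n$ is at most simple. A symmetric function cannot have a simple pole there, so there is no pole. By the symmetries there are no poles at any $g_i=\pm g_j$. The difference is therefore a constant, and it is zero because it is odd. This proves the first formula in (\ref{key}).

For the second formula, apply (\ref{wick}) to (\ref{cauchy}), with $2n$ variables. An unpaired $z_a$ contributes $b_a+x+\frac12$, and an unpaired $w_a$ contributes $b_a-x-\frac12$. The pair $\{z_a,w_a\}$ contributes $\frac14$, and every other pair contributes a factor $g_ag_b/(g_a\pm g_b)^2$ with $a\ne b$. Thus $\tilde\Psi$ has coefficients in ${\cal O}$. In the limit where $g_i/g_{i+1}\to0$ for all $i$, it tends to
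$$
\prod_a\Bigl(b_a^2-(x+\tfrac12)^2+\tfrac14\Bigr)=\prod_a\bigl(b_a^2-x(x+1)\bigr).
$$
The function $\Psi$ has the same limit. Indeed, expand the product that defines it. If a term contains factors (\ref{AB}), the coefficient of the leftmost one tends to zero, and all other coefficients stay bounded.

By (\ref{square}) and the first formula in (\ref{key}), $\Psi(x)=\tilde\Psi(x)$ for $x=-1,0$. Suppose that this equality holds for $x=m-1$ and $x=m$, and put $\delta=\Psi(m+1)-\tilde\Psi(m+1)$. The Toda equation (\ref{Toda}) expresses $\tilde\Psi(m+1)\Psi(m-1)$ through $\Psi(m)$ and its time derivatives, which lie in ${\cal H}$ by d). Hence $\delta\,\Psi(m-1)\in{\cal H}$. The highest part of $\Psi(m-1)$ is $\prod_ib_i^2$, so by c) the highest coefficients of $\delta$ are Laurent polynomials. They also lie in ${\cal O}$, so they are constants. They vanish in the limit considered above, and therefore $\delta=0$. Thus the polynomials $\Psi(x)$ and $\tilde\Psi(x)$ agree at all integers $x\ge-1$. This completes the proof of (\ref{key}).

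\subsection{The master $T$-operator as a tau-function}

Define a linear map $\mathfrak A\to\mathfrak A_0$ by
$$
\langle aX^\alpha\rangle=a\,u^\alpha,\qquad a\in\mathfrak A_0 .
$$
It sends ${\cal H}$ to ${\cal A}$. It also preserves the grading in which the $J_i$ are odd and the other generators are even. Its kernel is the left ideal generated by the $X_i-u_i$, so $\langle hh'\rangle=\langle h\langle h'\rangle\rangle$.

Let ${\cal Z}$ be the algebra of functions in ${\cal H}$ that are invariant under permutations and under an even number of sign changes. Such functions commute with all even elements of $\mathfrak A$. For $h,h'\in{\cal Z}$ we therefore have
\begin{equation}\label{hom}
\langle hh'\rangle=\bigl\langle h\langle h'\rangle\bigr\rangle
=\bigl\langle\langle h'\rangle h\bigr\rangle=\langle h'\rangle\langle h\rangle .
\end{equation}
So the map is a homomorphism from ${\cal Z}$ onto a commutative subalgebra of ${\cal A}$. The Taylor coefficients of $F_n(\bt)$ and $\Psi(x,\bt)$ belong to ${\cal Z}$.

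The element $X_m$ commutes with the Sergeev algebra of the first $m-1$ sites, and $[X_m,g_j]=g_j\Omega_{jm}$ for $j<m$ by (\ref{rg}). Thus the co-derivative $D_m$ is the commutator with $X_m$. The recursion (\ref{rec}) becomes $\Theta_m=\langle(X_m+f(g_m))\Theta_{m-1}\rangle$, and we obtain
\begin{equation}\label{TF}
\sT(\bt)=E(\bt)\,\langle F_n(\bt)\rangle .
\end{equation}
By (\ref{key}) and section \ref{sec:fact}, $E(\bt)F_n(\bt)$ solves (\ref{BKP}). Applying the homomorphism (\ref{hom}), we conclude that {\it the $\sT_\lambda$ commute and $\sT(\bt)$ satisfies the BKP bilinear equation}.

In the same way we define
$$
\sS(x,\bt)=E(\bt)^2\,\langle\Psi(x,\bt)\rangle .
$$
These operators commute with each other and with the $\sT_\lambda$. They satisfy the Toda equation (\ref{Toda}), and
\begin{equation}\label{S}
\sS(0,\bt)=\sS(-1,\bt)=\sT(\bt)^2,\qquad \sS(x,0)=\prod_{i=1}^n\bigl(u_i^2-x(x+1)\bigr).
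\end{equation}
In Appendix B we show that
\begin{equation}\label{LS}
\Lambda(u)=\frac{\p_+\sS(x,\bt)}{\sS(x,\bt)}\Big|_{\bt=0},\qquad u^2=x(x+1).
\end{equation}
This completes the proof of (I).

\medskip\noindent
{\bf Remark 3.} A series $\sum_\lambda c_\lambda{\cal Q}_\lambda(\bt)$ with $c_\emptyset=1$ solves (\ref{BKP}) if and only if $c_\lambda=\Pf(c_{(\lambda_i,\lambda_j)})$ for all $\lambda$, where $\lambda$ is padded to even length by a zero part (\cite{DJKM}; see also \cite[Theorem 2]{Shigyo}). Apply this to $E(\bt)F_n(\bt)/F_n$, clear the denominators and use (\ref{hom}). For $\lambda_1>\ldots>\lambda_{2m}\ge0$ the result is
\begin{equation}\label{CBR}
\sT_\emptyset^{\,m-1}\,\sT_\lambda=\Pf_{1\le i<j\le2m}\bigl(\sT_{(\lambda_i,\lambda_j)}\bigr).
\end{equation}
This is a Pfaffian counterpart of the Cherednik-Bazhanov-Reshetikhin determinant formula for $gl(N)$ transfer matrices.

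\section{The nested Bethe ansatz as a chain of BD transformations}

The algebra ${\cal A}$ preserves the subspace ${\cal V}\subset V^{\otimes n}$ in which the colour $a$ occurs $n_a$ times, $\sum_an_a=n$. Its dimension is
$$
d=\frac{2^n\,n!}{n_1!\cdots n_N!}.
$$
In this section all operators are restricted to ${\cal V}$. In a basis state we denote by $a(i)$ the colour of the site $i$. We put $\kappa_i=1$ if the state of this site is even and $\kappa_i=-1$ if it is odd. The parity $\Gamma=\prod_i\kappa_i$ commutes with $\sT(\bt)$.

\subsection{The $Q$-operators}

Let $h_a$ and $\bar h_a$ be the even and odd Cartan generators of $q(N)$, and put $p^h=\prod_ap_a^{h_a}$. The operator $g_\lambda$ is the product of $p^h$ and the parity operator of $V_\lambda$. So each matrix element of $\sT_\lambda$ is an ordinary trace $\tr_{V_\lambda}(p^hY)$, where $Y\in U(q(N))$ is polynomial in the $u_i$ and does not depend on $\lambda$.

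Let us show that any such trace is the value at $z=p$ of a differential operator, independent of $\lambda$, applied to the character $\tr_{V_\lambda}z^h$. We use ordered monomials with the root vectors on the left, and induction on their degree. If $Y=eY'$, where $e$ is an even or odd root vector with $p^he=(p_a/p_b)\,e\,p^h$, then
$$
\tr(p^heY')=\frac{p_a}{p_b}\tr(p^hY'e)=\pm\frac{p_a}{p_b}\tr(p^heY')+\mbox{traces of lower degree}.
$$
Since $p_a\ne\pm p_b$, this lowers the degree. If $Y$ is a monomial in the Cartan generators with an odd number of factors $\bar h_a$, it is an odd operator and the trace is zero. If this number is even and positive, moving one $\bar h_a$ around the trace changes the sign, so the trace is zero again. Finally, each factor $h_a$ acts on the character as $\vt_{z_a}$.

Summing over $\lambda$, we find that $\sT(\bt)$ is a differential operator applied to $\prod_ae^{\xi(\bt,z_a)}=Z(z;\bt)/\Delta^*(z)$ at $z=p$. The function $\Delta^*$ is regular and non-zero at $p$. Hence, in the notation of section \ref{sec:fact},
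$$
\sT(\bt)=\Gamma\,\Delta^*(p)^{-1}\,\tau_\Phi(\bt)
$$
for some operator-valued $\Phi$ that is polynomial in the $x_a$ and the $u_i$. By a) and (I), its coefficients with respect to $x$ commute with each other and with $\Gamma$.

The part of $\Gamma\sT/E$ of highest total degree in $(\bt,u)$ is obtained from the highest part of $\Phi$ in $(x,u)$ by the substitution $x_a=f(p_a)$. The $f(p_a)$ are independent linear forms in $\bt$. By (\ref{rec}), the highest part of $\sT/E$ is $\prod_i(u_i+f(g_i))$. Therefore
\begin{equation}\label{top}
\Phi=\prod_{i=1}^n\bigl(x_{a(i)}+\kappa_iu_i\bigr)+\mbox{terms of lower total degree in }(x,u).
\end{equation}
The hypotheses of the converse statement of section \ref{sec:fact} are now satisfied, and it gives $\Phi=\prod_a\sQ_a(x_a)$. This is formula (\ref{main}), so (II) is proved. By a), the coefficients of the $\sQ_a$ are linear combinations of the operators $\Gamma\sT_\lambda$.

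\subsection{The spectrum}

Both sides of (\ref{main}) depend on $\xi$ only through its finite jets at the points $p_a$. For the left-hand side this follows from (\ref{rec}): if $f$ is divisible by $\prod_a(z^2-p_a^2)^n$, then $f(g_j)$ and all its co-derivatives of order less than $n$ vanish on ${\cal V}$. By interpolation, the equality $\sT=\Gamma\Delta^*(p)^{-1}\tau_N$ remains valid when negative times are present. Here $\tau_N$ is the last expression in (\ref{chain}), built from the $\sQ_a$.

Let $\sigma_N$ be the determinant (\ref{M}) built from the same $\sQ_a$. Then $\sS(x,\bt)$ and $\Delta^*(p)^{-2}\sigma_N(x,\bt)$ both satisfy the Toda equation. They coincide at $x=-1,0$ by (\ref{square}) and (\ref{S}). By (\ref{cauchy}), $\sigma_N/E^2$ is a polynomial in $t_1$ whose leading coefficient is a non-zero number, so $\sigma_N$ is not a zero divisor. The Toda equation then shows that the two operators coincide at $x=1,2,\ldots$, and hence for all $x$. At $\bt=0$ we find that every joint eigenvalue $(Q_1,\ldots,Q_N)$ of the $Q$-operators satisfies
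\begin{equation}\label{quant}
\det_{1\le a,b\le N}\left(Q_a(\vt_z+x)\,Q_b(\vt_w-x)\,\frac{2z}{z+w}\Big|_{z=p_a,\ w=p_b}\right)
=\Delta^*(p)^2\prod_{i=1}^n\bigl(u_i^2-x(x+1)\bigr).
\end{equation}
Both sides are polynomials in $x(x+1)$ of degree $n$ with the same leading coefficient. So (\ref{quant}) is a system of $n$ equations for the $n$ non-leading coefficients of the $Q_a$.

Let us prove that every solution occurs, with the right multiplicity. Let ${\cal R}$ be the polynomial ring in these coefficients. We regard it as the ring of $S_{n_1}\times\cdots\times S_{n_N}$-invariant polynomials in the roots $v_1,\ldots,v_n$ of the $Q_a$. By (\ref{cauchy}), the part of the left-hand side of (\ref{quant}) of highest total degree in $(x,v)$ is $\Delta^*(p)^2\prod_j(v_j^2-x^2)$. Hence its non-leading coefficients $c_1,\ldots,c_n$ with respect to $x(x+1)$ have as highest parts non-zero multiples of the elementary symmetric functions of the $v_j^2$.

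These symmetric functions generate the invariants of the group of signed permutations. So ${\cal R}$ is a free graded module of rank $2^nn!/\prod_an_a!=d$ over the ring they generate. By induction on the degree, the same homogeneous basis is a basis of ${\cal R}$ over $\CC[c_1,\ldots,c_n]$. Consequently the quotient ${\cal R}_u$ of ${\cal R}$ by the equations (\ref{quant}) has dimension $d$ for every $u$. Moreover, multiplication by any $y\in{\cal R}$ in ${\cal R}_u$ is given by a matrix polynomial in $u$. The multiplicity of a solution is, as usual, the dimension of the corresponding local component of ${\cal R}_u$.

Take $u=su^0$, where the $2n$ numbers $\pm u_i^0$ are distinct, and let $s\to\infty$. By (\ref{top}),
$$
s^{-n_a}\sQ_a(sx)\ \longrightarrow\ \prod_{i:\ a(i)=a}(x+\kappa_iu_i^0).
$$
The limits are diagonal operators which distinguish all $d$ basis states. So for generic $u$ the $Q$-operators have $d$ distinct joint eigenvalues. These exhaust the solutions of (\ref{quant}), and all solutions are then simple.

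It follows that, for generic $u$ and any $y\in{\cal R}$, the characteristic polynomial of $y(\sQ)$ on ${\cal V}$ equals that of multiplication by $y$ on ${\cal R}_u$. Both are polynomial in $u$, so they are equal for all $u$. For a given $u$, choose $y$ that separates the solutions. Then the dimension of each generalized eigenspace equals the multiplicity of the solution. This proves (III).

\medskip\noindent
{\bf Remark 4.} As an example, take $N=1$, $n=2$ and the even sector $\kappa_1=\kappa_2=\kappa$. The recursion (\ref{rec}) gives
$$
\sQ(x)=x^2+{\sf q}\,x+u_1u_2,\qquad {\sf q}=\kappa\,(u_1+u_2+\bar P_{12}).
$$
Since $\bar P_{12}$ anticommutes with $\kappa$ and $\bar P_{12}^2=1$, we have ${\sf q}^2=(u_1+u_2)^2-1$. The same value follows from (\ref{quant}), by the relation $\sigma_1(x)+\sigma_1(x-1)=2Q(x)Q(-x)$ at $\bt=0$.

\subsection{The undressing chain and the Bethe equations}

Now let $Q_1,\ldots,Q_N$ be arbitrary monic polynomials of degrees $n_a$. For each $k$ write
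\begin{equation}\label{level}
\sigma_k(x,0)=\Delta^*(p_1,\ldots,p_k)^2\prod_{j=1}^{n_1+\ldots+n_k}\Bigl((u_j^{(k)})^2-x(x+1)\Bigr).
\end{equation}
This defines the numbers $u_j^{(k)}$ up to signs and order. But (\ref{level}) is equation (\ref{quant}) for the $q(k)$ chain with twist parameters $p_1,\ldots,p_k$ and inhomogeneities $u^{(k)}_j$. By (II) and (III), $\tau_k(\bt)/\Delta^*(p_1,\ldots,p_k)$ is, up to sign, an eigenvalue of the master $T$-operator of that chain. This proves (IV). Each undressing step (\ref{undress}) thus removes one colour and passes to a shorter chain, whose inhomogeneities are determined by the roots of $\sigma_{k-1}$.

It remains to exhibit the Bethe equations for these roots. For a $k\times k$ matrix $M$, let $[M|\alpha]$ be the determinant of $M$ with the last column replaced by $\alpha$, and let $\det'$ denote the upper left minor of size $k-1$. The Desnanot-Jacobi identity for $M$ bordered by the column $\alpha$, the row $-\beta^{\rm t}$ and the corner entry $1$ reads
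$$
\det(M+\alpha\beta^{\rm t})\,{\det}'M-\det M\,{\det}'(M+\alpha\beta^{\rm t})=[M|\alpha]\,[M^{\rm t}|\beta].
$$
Put $W_k(x)=[M(x)|\varphi(x)]$ at $\bt=0$, with $M$ of size $k$. This is $p_k^x$ times a polynomial. By (\ref{rank1}), $[M(x-1)|\varphi(x)]=(-1)^{k-1}W_k(x)$. We take $\beta=\varphi(-x)$, first with $\alpha=-2\varphi(x)$ and then with $\alpha$ an infinitesimal multiple of $\varphi(x+1)$. At $\bt=0$ this gives
\begin{align}
\sigma_k(x)\,\sigma_{k-1}(x-1)+\sigma_k(x-1)\,\sigma_{k-1}(x)&=2W_k(x)\,W_k(-x),\label{QQ1}\\
\sigma_{k-1}(x)\,\p_+\sigma_k(x)-\sigma_k(x)\,\p_+\sigma_{k-1}(x)&=2W_k(x+1)\,W_k(-x).\label{QQ2}
\end{align}
From (\ref{LS}) and (\ref{QQ2}), the eigenvalues of the transfer matrix are
\begin{equation}\label{eig}
\Lambda(u)=\sum_{k=1}^N\frac{2\,W_k(x+1)\,W_k(-x)}{\sigma_k(x)\,\sigma_{k-1}(x)},\qquad u^2=x(x+1).
\end{equation}

At a root of $W_k$, the left-hand side of (\ref{QQ1}) vanishes. At a root of $\sigma_k$ with $k<N$, divide (\ref{QQ2}) by (\ref{QQ1}) at the levels $k$ and $k+1$. This shows that $W_k(x+1)/W_k(x)$ and $-W_{k+1}(x+1)/W_{k+1}(x)$ are both equal to $\p_+\sigma_k(x)/\sigma_k(x-1)$. We arrive at the nested Bethe equations
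\begin{equation}\label{bethe}
\begin{aligned}
\frac{\sigma_k(x)\,\sigma_{k-1}(x-1)}{\sigma_k(x-1)\,\sigma_{k-1}(x)}&=-1
\quad\mbox{if }W_k(x)=0,\quad 1\le k\le N,\\
\frac{W_k(x+1)\,W_{k+1}(x)}{W_k(x)\,W_{k+1}(x+1)}&=-1
\quad\mbox{if }\sigma_k(x)=0,\quad 1\le k<N .
\end{aligned}
\end{equation}
They hold whenever the factors that occur in them are non-zero. Equations (\ref{quant}) and (\ref{eig}) need no such assumption.

\section{Conclusion}

We have shown that the BD transformations of the BKP hierarchy solve a quantum spectral problem, as those of the modified KP hierarchy do for $gl(N)$ magnets. The master $T$-operator of the twisted $q(N)$ chain is a BKP tau-function. The supports of the densities are the twist parameters, their orders are the numbers of sites of each colour, and their coefficients are those of the $Q$-operators. The correspondence works in both directions and respects multiplicities.

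The relation of \cite{Z} between BKP transformations and binary KP transformations also acquires a quantum meaning. The determinant $\sigma_N(x,\bt)$ carries the dependence on the spectral parameter $u^2=x(x+1)$, and it becomes the square of the BKP tau-function at $u=0$. This is the fixed point of the symmetry $u\to-u$ of the transfer matrix.

Our results concern the rational $R$-matrix, the vector representation at each site, and twists that satisfy (\ref{twist}). It would be interesting to treat the trigonometric version of the model, where we expect BKP solitons to appear. We have not addressed the spin chains with orthogonal symmetry suggested in \cite{Z}.

\section*{Appendix A: Two limits of the product $X_1\cdots X_n$}
\addcontentsline{toc}{section}{Appendix A: Two limits of the product $X_1\cdots X_n$}

Here we prove (\ref{limits}). Fix generic numbers $p_1,\ldots,p_n$ and $\beta_1,\ldots,\beta_n$. Consider the subspace of $(\CC^{n|n})^{\otimes n}$ in which each colour occurs once. Let $g_i$ act on it as $\kappa_ip_{a(i)}$, and $b_i$ as $\kappa_i\beta_{a(i)}$. Then the $X_i$ become commuting matrices. By the symmetry properties of $F_n$, their product is $F_n(p,\beta)\,\Gamma$.

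We treat the two limits together. In the first case put $k=1$ and $s=\beta_n$. In the second put $k=2$ and $p_{n-1}=p_n+1/s$. As $s\to\infty$,
$$
X_i=sX_i'+X_i''+O(1/s).
$$
Call the last $k$ colours special. The matrix $X_i'$ preserves the set of sites with special colours, and it annihilates the states in which the site $i$ is not among them. Let $\Pi$ be the coordinate projector onto the states in which the special colours occupy the last $k$ sites. Then $X_i'\Pi=\Pi X_i'=0$ for $i\le n-k$.

Let $Y$ be the product of the last $k$ matrices $X_i$. By the same property of the $X_i'$, and by (\ref{V}) when $k=2$,
$$
s^{-k}Y=c\,\Gamma'\Pi+O(1/s).
$$
Here $\Gamma'$ is the parity of the last $k$ sites, $c=1$ for $k=1$, and $c=p_n^2$ for $k=2$.

Let $\Pi(s)$ be the spectral projector of $s^{-k}Y$ for the eigenvalues close to $\pm c$. It commutes with all the $X_i$, and $\Pi(s)=\Pi+O(1/s)$. For $i\le n-k$ we have $\Pi(s)X_i'\Pi(s)=O(s^{-2})$, and hence
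$$
X_i\Pi(s)=\Pi(s)X_i\Pi(s)\ \longrightarrow\ \Pi X_i''\Pi .
$$
The two projectors remove the terms of $X_i$ that exchange the site $i$ with one of the last $k$ sites. What remains is the operator $X_i$ of the first $n-k$ sites. Passing to the limit in $s^{-k}X_1\cdots X_n\Pi(s)$, we get $s^{-k}F_n\to c\,F_{n-k}$, which is (\ref{limits}).

\section*{Appendix B: The transfer matrix $\Lambda(u)$}
\addcontentsline{toc}{section}{Appendix B: The transfer matrix $\Lambda(u)$}

Here we prove (\ref{LS}). Both sides are rational in the $u_i$, so we may take these parameters generic. By (\ref{H}) and (\ref{S}), it is enough to show that at $\bt=0$
\begin{equation}\tag{B1}
\langle\p_+\Psi(x)\rangle=\sum_{i=1}^nH_i\,\frac{\p}{\p u_i}\prod_{j=1}^n\bigl(u_j^2-x(x+1)\bigr).
\end{equation}

The algebra $\mathfrak A$ acts on $\mathfrak A_0$ by $h\cdot a=\langle ha\rangle$. The vector $1$ is a joint eigenvector of the $X_i$ with eigenvalues $(u_1,\ldots,u_n)$. Let $a$ be any joint eigenvector whose eigenvalues $(v_1,\ldots,v_n)$ are a signed permutation of these. Then $\pi a$ is an eigenvector with cyclically shifted eigenvalues, and $J_kJ_{k+1}a$ is an eigenvector with the signs of $v_k,v_{k+1}$ changed. Relations (\ref{hecke}) show that
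\begin{equation}\tag{B2}
\check R_k\,a=s_kR_{k,k+1}(v_k,v_{k+1})\,a
=\Bigl(s_k-\frac1{v_k-v_{k+1}}+\frac{J_kJ_{k+1}}{v_k+v_{k+1}}\Bigr)a
\end{equation}
is an eigenvector with $v_k$ and $v_{k+1}$ interchanged. These are the intertwiners of \cite{N97}.

Apply the product $g_i=s_{i-1}\cdots s_1\,\pi\,s_{n-1}\cdots s_i$ to the vector $1$. At each step use (B2) to write the action of $s_k$ as a sum of three eigenvectors. The term in which every $s_k$ is replaced by $\check R_k$ has the eigenvalues $(u_1,\ldots,u_n)$. Moving its permutations towards $\pi$, we find that it equals
$$
R_{i,i-1}\cdots R_{i1}\,g_i\,R_{in}\cdots R_{i,i+1}=H_i .
$$
In every other term the eigenvalues are permuted, up to signs, by a product of one $n$-cycle and fewer than $n-1$ transpositions. Such a product is never the identity. Thus $g_i\cdot1$ is the sum of $H_i$ and eigenvectors with other eigenvalues.

By the Leibniz rule, $\p_+\Psi$ is a sum of terms $y(X)\,g_i\,y'(X)$ with polynomials $y,y'$, each obtained by replacing one factor $X_i$ in $\Psi$ by $g_i$. Applied to $1$, such a term gives $y(u)y'(u)H_i$ plus eigenvectors with other eigenvalues. On the other hand, $\p_+\Psi$ belongs to ${\cal Z}$, so it commutes with the $X_i$. Hence $\langle\p_+\Psi\rangle$ lies in the eigenspace with eigenvalues $(u_1,\ldots,u_n)$. The other eigenvectors therefore cancel, and the remaining terms add up to (B1).

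\end{document}
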